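\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\D}{\mathcal D}
\newcommand{\Mo}{\mathcal M}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sec}{sec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\numberwithin{equation}{section}

\title{A Maximum Principle for Ergodicity of Frame Flows}
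\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brin conjectured that strict quarter pinching forces the frame flow of a closed, connected, oriented, negatively curved manifold to be ergodic. This was recently proved by H.~Zhang and S.~Zhang. We give a short proof. Its main step is a maximum principle on the frame bundle, which bounds the degree of a flow-invariant tensor or spinor along the great circles of the unit tangent spheres. The few degrees that remain are excluded by integration by parts.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$, $n\geq2$, be a closed, connected, oriented Riemannian manifold whose sectional curvature is negative. Let $\pi:SM\to M$ be the bundle of unit tangent vectors and $FM$ the bundle of oriented orthonormal frames $(e_1,\ldots,e_n)$. The map $(e_1,\ldots,e_n)\mapsto v=e_1$ makes $FM$ a principal $\SO(n-1)$-bundle over $SM$. The \emph{frame flow} carries a frame by parallel transport along the geodesic tangent to $e_1$. Ergodicity is understood with respect to the natural volume of $FM$.

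The metric is \emph{strictly quarter-pinched} if $-\kappa\leq\Sec_g\leq-\delta\kappa$ for constants $\kappa>0$ and $\delta>1/4$. Brin \cite[Conjecture~2.6]{Brin82} conjectured that this condition implies ergodicity. Complex hyperbolic manifolds show that $\delta=1/4$ is not enough.

In odd dimensions other than 7 no pinching is needed, by a theorem of Brin and Gromov \cite{BG80}. The other dimensions were treated for $\delta$ near 1 by Brin--Karcher \cite{BK84} and Burns--Pollicott \cite{BP03}. Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS24} showed that non-ergodicity produces flow-invariant tensors on $SM$ which are polynomial in $v$. Using the twisted Pestov identity, they obtained thresholds between $0.27$ and $0.63$, depending on $n$. Starting from the same tensors, Zhang and Zhang \cite{ZZ26} settled the conjecture.

\begin{theorem}[Zhang--Zhang]\label{thm:main}
The oriented frame flow of every closed, connected, oriented Riemannian manifold with strictly quarter-pinched negative curvature is ergodic.
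\end{theorem}

The proof in \cite{ZZ26} treats the possible polynomial degrees by different methods. For invariant projectors there are separate arguments for degree at least 8, for degrees 6, 4 and 2, and for rank 1. Degree 4 requires Witt groups of quadrics and Pfister forms. Dimensions 7 and 8 require a smoothness theorem based on subintegral ring extensions, tables of estimates up to degrees 15 and 20, and a further estimate for large degrees.

In this paper we give a proof of Theorem~\ref{thm:main} in which all the degree bounds come from one elementary lemma. Like \cite{ZZ26}, we start from the reduction of \cite{BG80,CLMS24} and the finite degree theorem of \cite{GPSU16}. These hold in any negative curvature and are recalled in Section~\ref{sec:structures}. No result of \cite{ZZ26} is assumed.

\medskip
\noindent\textbf{The strategy of the proof.}
We view an invariant tensor as a function on $FM$ and expand it in a Fourier series under rotation of the pair $(e_1,e_2)$. The highest mode satisfies Cauchy--Riemann equations in both horizontal and vertical directions. At a maximum of its norm, these equations compare the frequency with the curvature components $\langle R(e_1,e_2)e_a,e_b\rangle$, $a,b\geq3$. Berger's inequality then shows that the frequency is less than twice the order of the tensor.

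For an even projector, of any rank and in any dimension, this forces the restriction to each tangent sphere to be a Killing tensor. The curvature term in the Pestov identity is then pointwise positive, which is a contradiction.

The exceptional structures in dimensions 7 and 8 give monogenic spinor polynomials. The maximum principle restricts their degree to 0, 1 or 2, and in each degree the curvature term of a Weitzenb\"ock inequality is estimated by completing squares. A logarithmic cutoff allows us to work only on the open set where the spinor has maximal degree.

The horizontal Cauchy--Riemann operators are those introduced for surfaces by Guillemin and Kazhdan \cite{GK80}, and the argument at a maximum is modelled on Bochner's method for holomorphic sections \cite{KW70}. From \cite[Section~5]{ZZ26} we take the idea of factoring a spinor projector and applying Weitzenb\"ock and Lichnerowicz formulas to the leading monogenic coefficient. The exclusion of $E_7$ in dimension 134 is due to Mart\'inez-Sandoval \cite{MS26}. We include proofs of these steps.

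\medskip
\noindent\textbf{Organisation of the article.}
Section~\ref{sec:reduction} contains the geometric reduction and the maximum principle. Projectors are excluded in Section~\ref{sec:projectors}, and the exceptional structures in Section~\ref{sec:spinors}. Section~\ref{sec:proof} concludes the proof.

\section{Geometric reduction and a maximum principle}\label{sec:reduction}

We first list the structures to be excluded and fix notation. The main result of this section is Lemma~\ref{lem:max}.

\subsection{Invariant structures}\label{sec:structures}

The normal bundle $N\to SM$ has fibre $v^\perp$ at $v$. Its restriction to $S_xM$ is the tangent bundle of that sphere. Endomorphisms of $N$ are extended by zero on $\R v$. We denote by $X$ covariant differentiation along the geodesic flow, and call a smooth section $f$ \emph{invariant} if $Xf=0$. It is \emph{even} if $f(-v)=f(v)$ and \emph{odd} if $f(-v)=-f(v)$.

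The next statement combines \cite[Theorem~1.1]{BG80} with \cite[Theorem~3.8 and its proof]{CLMS24}; see also \cite[Section~3]{CLMS22}. An invariant unit section $\eta$ of $N$ is included in case (i) through $P=\eta\otimes\eta$.

\begin{proposition}[\cite{BG80,CLMS24}]\label{prop:reduction}
Suppose that $n\geq3$ and that the frame flow is not ergodic. Then, on a finite connected Riemannian cover of $M$, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n$ is even and $N$ has an invariant orthogonal projector $P$ of rank $1\leq r\leq n-2$.
\item $n=7$ and $N$ has an invariant orthogonal almost complex structure $J$.
\item $n=8$ and $N$ has an invariant $G_2$-structure inducing its metric.
\item $n=134$ and the structure group of $TS^{133}$ reduces through the adjoint representation of a compact connected group of type $E_7$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem~4.1]{GPSU16}}]\label{prop:finite}
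Let $E$ be a Hermitian bundle with unitary connection over a closed negatively curved manifold. Every invariant section of $\pi^*E$ is a finite sum of spherical harmonics in $v$.
\end{proposition}

The following parity statements are also found in \cite{CLMS24}.

\begin{lemma}\label{lem:parity}
In case \textup{(i)}, $P$ can be chosen even. In case \textup{(ii)}, $J$ is odd.
\end{lemma}

\begin{proof}
If $f$ is invariant, so is $f'(v)=f(-v)$. Invariant endomorphisms have constant eigenvalues, since the geodesic flow is transitive.

Suppose that $P+P'=c\Id_N$. Restricting to $\im P$ gives $c\in\{1,2\}$, and taking traces gives $2r=c(n-1)$. This is impossible, as $n-1$ is odd and $r<n-1$. So the even endomorphism $P+P'$ is not scalar, and we replace $P$ by one of its spectral projectors.

The bundle $TS^6$ has no proper nonzero subbundle, because its Euler class is nonzero. Hence $(J+J')^2$ is scalar. If $J+J'\neq0$, a multiple of it is an even almost complex structure on $N$. Orient $T_xM$ by $v$ followed by the complex orientation of $v^\perp$. This orientation is independent of $v$ by continuity, but changes when $v$ is replaced by $-v$. Thus $J+J'=0$.
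\end{proof}

\subsection{Frame and curvature conventions}

Put $d=n-1$ and
$$
A(\xi,\eta,\xi',\eta')=\langle R(\xi,\eta)\xi',\eta'\rangle,\qquad
R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}.
$$
We write $A_{ijkl}$ for the components in an orthonormal frame, so that $A_{1212}=-\Sec_g(e_1,e_2)$. We also set $\Ric_A=-\Ric_g$ and $\scal_A=-\scal_g$. From now on $g$ is strictly quarter-pinched and scaled so that, in every frame,
\begin{equation}\label{eq:pinching}
\theta\leq A_{1212}\leq4,\qquad\text{with a constant }\theta>1.
\end{equation}

\begin{lemma}[Berger \cite{Berger60}]\label{lem:berger}
For distinct $i,j,k$ and any tangent vector $z$,
\begin{equation}\label{eq:berger}
|A(e_i,e_k,e_j,z)+A(e_j,e_k,e_i,z)|\leq3|z|.
\end{equation}
For distinct $i,j,k,l$ we have $|A_{ijkl}|\leq2$.
\end{lemma}

\begin{proof}
Let $w_\pm=(e_i\pm e_j)/\sqrt2$, and let $A_\pm$ be the symmetric operator of the form $A(w_\pm,\cdot,w_\pm,\cdot)$. Its spectrum on $w_\pm^\perp$ lies in $[1,4]$, so $|A_\pm e_k-\frac52e_k|\leq\frac32$. The sum in \eqref{eq:berger} equals $\langle(A_+-A_-)e_k,z\rangle$, which proves the first bound. The second follows from the Bianchi identity, written as
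$3A_{ijkl}=(A_{ijkl}+A_{kjil})-(A_{jikl}+A_{kijl})$.
\end{proof}

On $FM$, let $X_i$ be the horizontal lift of $e_i$. Let $E_{ij}\in\so(n)$ be the infinitesimal rotation taking the $i$th basis vector to the $j$th, and let $V_{ij}$ be the corresponding vertical vector field. These fields preserve volume. The structure equations are
\begin{equation}\label{eq:structure}
\begin{gathered}
{[V_{ij},X_k]}=\delta_{ik}X_j-\delta_{jk}X_i,\qquad
[X_i,X_j]=-\sum_{k<l}A_{ijkl}V_{kl},\\
[V_{ij},V_{ik}]=V_{jk}\quad(i,j,k\text{ distinct}),
\end{gathered}
\end{equation}
and rotations in orthogonal planes commute; see \cite[Section~2.1]{CLMS25}. Indices $a,b,c$ run from 2 to $n$ unless otherwise stated. With $X=X_1$ and $V_a=V_{1a}$, we have $[V_a,X]=X_a$ and
\begin{equation}\label{eq:Ra}
R_a:=[X,[X,V_a]]=-[X,X_a]=\sum_bA_{1a1b}V_b+\sum_{b<c}A_{1abc}V_{bc}.
\end{equation}
Being a commutator of volume-preserving fields, $R_a$ preserves volume.

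We identify a tensor field over $SM$ with the function on $FM$ given by its components. This function takes values in a unitary representation $\rho$ of $\so(n-1)$ and is \emph{equivariant}:
\begin{equation}\label{eq:equivariant}
V_{ab}f=-\rho(E_{ab})f.
\end{equation}
The two meanings of $X$ agree. For tensors on $N$, the operator $V_a$ is the Levi--Civita derivative $\nabla^S_a$ of the round sphere $S_xM$. Spinor fields are treated in the same way on the spin frame bundle, which exists over any small ball in $M$.

\subsection{The highest Fourier mode}

The orbits of $V_{12}$ are circles. We write the Fourier expansion along them as
$$
f=\sum_kf^{(k)},\qquad V_{12}f^{(k)}=\ii kf^{(k)},
$$
and call $f^{(k)}$ the \emph{mode} of frequency $k$. Here $k\in\Z$ for tensors and $k\in\frac12+\Z$ for spinors. Let $\so(n-2)$ be the span of the $E_{ab}$ with $a,b\geq3$.

\begin{lemma}[Maximum principle]\label{lem:max}
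Let $f$ be a smooth equivariant function over an open subset of $M$, and let $k>0$. Suppose that neither $f$ nor $Xf$ has a mode of frequency greater than $k$. At any positive local maximum of $|f^{(k)}|$ we have
\begin{equation}\label{eq:max}
k\,|f^{(k)}|<|\rho(\omega)f^{(k)}|
\end{equation}
for some $\omega\in\so(n-2)$ of operator norm at most $2$.
\end{lemma}

\begin{proof}
Put $\phi=f^{(k)}$. By \eqref{eq:structure}, the operators $X_1\mp\ii X_2$ and $V_{1a}\mp\ii V_{2a}$, $a\geq3$, shift frequencies by $\pm1$. The function $X_1f$ has no mode of frequency $k+1$ by hypothesis, and $V_{2a}f$ has none by \eqref{eq:equivariant}. Since $f^{(k+2)}=0$, this means that
\begin{equation}\label{eq:CR}
(X_1-\ii X_2)\phi=0,\qquad(V_{1a}-\ii V_{2a})\phi=0\quad(a\geq3).
\end{equation}
For $a,b\geq3$ the field $V_{ab}$ commutes with $V_{12}$, so $V_{ab}\phi=-\rho(E_{ab})\phi$. Set $\omega=\sum_{3\leq a<b}A_{12ab}E_{ab}$. Its operator norm is at most 2 by Lemma~\ref{lem:berger}. Applying $X_1+\ii X_2$ to the first equation in \eqref{eq:CR} gives
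\begin{align*}
(X_1^2+X_2^2)\phi&=\ii[X_1,X_2]\phi\\
&=kA_{1212}\phi+\ii\rho(\omega)\phi
-\ii\sum_{a\geq3}(A_{121a}V_{1a}+A_{122a}V_{2a})\phi.
\end{align*}

At a critical point of $|\phi|^2$, the Hermitian products $\langle V_{1a}\phi,\phi\rangle$ and $\langle V_{2a}\phi,\phi\rangle$ are purely imaginary. By \eqref{eq:CR} they differ by a factor $\ii$, so both vanish. At a local maximum we therefore have
\begin{align*}
0\geq\tfrac12(X_1^2+X_2^2)|\phi|^2
&\geq\operatorname{Re}\langle(X_1^2+X_2^2)\phi,\phi\rangle\\
&\geq kA_{1212}|\phi|^2-|\rho(\omega)\phi|\,|\phi|.
\end{align*}
Since $A_{1212}>1$, this proves \eqref{eq:max}.
\end{proof}

\section{Non-existence of invariant projectors}\label{sec:projectors}

In this section $P$ is an even invariant orthogonal projector on $N$, viewed as the matrix $P_{ab}=\langle Pe_a,e_b\rangle$. Thus $\rho(\omega)P=[\omega,P]$. Matrices carry the Hilbert--Schmidt norm.

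\subsection{Reduction to a Killing tensor}

\begin{lemma}\label{lem:killing}
On every sphere $S_xM$,
\begin{equation}\label{eq:killing}
\nabla^S_aP_{bc}+\nabla^S_bP_{ca}+\nabla^S_cP_{ab}=0.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:finite}, the entries of $P$ are polynomials of bounded degree in the frame vectors, so $P$ has finitely many modes. Rotation through the angle $\pi$ changes the signs of $e_1$ and $e_2$. As $P$ is even, the entries $P_{2a}=P_{a2}$ with $a\geq3$ have only odd frequencies, and all other entries have only even frequencies.

Let $k$ be the highest frequency. If $k>0$, apply Lemma~\ref{lem:max} at a maximum of $|P^{(k)}|$. Since $|[\omega,P^{(k)}]|\leq4|P^{(k)}|$, we get $k<4$. If $k$ is odd, $P^{(k)}$ is determined by the vector $(P^{(k)}_{2a})_{a\geq3}$, on which $\omega$ acts by matrix multiplication. In that case \eqref{eq:max} gives $k<2$. Hence $k\leq2$.

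It follows that $P_{22}$ has frequencies in $\{0,\pm2\}$, and that $P_{2a}$, $a\geq3$, has frequencies in $\{\pm1\}$. The mode of frequency 4 in the identity
$$
P_{22}=P_{22}^2+\sum_{a\geq3}P_{2a}^2
$$
gives $(P_{22}^{(2)})^2=0$. Since $P_{22}$ is real, it is constant on the orbits of $V_{12}$. In other words, $(\nabla^S_{e_2}P)(e_2,e_2)=0$ for every unit vector $e_2\perp v$. Polarization gives \eqref{eq:killing}.
\end{proof}

\subsection{The curvature term}

\begin{theorem}\label{thm:projector}
Under \eqref{eq:pinching}, the bundle $N$ has no even invariant orthogonal projector of rank $1\leq r\leq n-2$.
\end{theorem}

\begin{proof}
Let $P$ be such a projector and put $s=d-r$. Since $XP=0$, we have $R_aP=X^2V_aP$. Integration by parts gives the Pestov identity
\begin{equation}\label{eq:pestov}
\int_{FM}\sum_a\langle R_aP,V_aP\rangle=-\int_{FM}\sum_a|XV_aP|^2\leq0.
\end{equation}
We show that the integrand on the left is positive.

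It is a function on $SM$, so we may compute it in a frame in which vectors $e_\alpha$ span $\im P$ and vectors $e_\mu$ span $\ker P\subset N$. Differentiating $P^2=P$ shows that $\nabla^S_aP$ has only mixed entries. Set
$z_{\alpha\mu}=\sum_a(\nabla^S_aP_{\alpha\mu})e_a$.
By \eqref{eq:Ra} and \eqref{eq:equivariant},
$(R_aP)_{\alpha\mu}=A(v,e_a,v,z_{\alpha\mu})-A_{1a\alpha\mu}$. Thus
\begin{equation}\label{eq:density}
\sum_a\langle R_aP,V_aP\rangle
=2\sum_{\alpha,\mu}\bigl\{A(v,z_{\alpha\mu},v,z_{\alpha\mu})
-A(v,z_{\alpha\mu},e_\alpha,e_\mu)\bigr\}.
\end{equation}

\medskip
\noindent\emph{Step 1: the first term.}
The trace of \eqref{eq:killing} shows that $P$ is divergence-free on the sphere. The Ricci identity on the unit sphere $S^d$ then reads
$\sum_c\nabla^S_c\nabla^S_aP_{bc}=d\,P_{ab}-r\delta_{ab}$.
Taking the divergence of \eqref{eq:killing}, we obtain
$\sum_c\nabla^S_c\nabla^S_cP=-2(d\,P-r\Id)$.
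Since $|P|^2=r$ is constant, $|\nabla^SP|^2=2\langle d\,P-r\Id,P\rangle=2rs$. Therefore
\begin{equation}\label{eq:energy}
\sum_{\alpha,\mu}|z_{\alpha\mu}|^2=rs,\qquad
\sum_{\alpha,\mu}A(v,z_{\alpha\mu},v,z_{\alpha\mu})\geq\theta rs.
\end{equation}

\medskip
\noindent\emph{Step 2: the second term.}
Put $S_{ab}(z)=A(e_a,v,e_b,z)+A(e_b,v,e_a,z)$. The Bianchi identity gives
\begin{equation}\label{eq:bianchi}
S_{ab}(e_c)-S_{ac}(e_b)=3(A_{1cab}-A_{1bac}).
\end{equation}
Write $z_{\alpha\mu}=z'_{\alpha\mu}+z''_{\alpha\mu}$ with $z'_{\alpha\mu}\in\ker P$ and $z''_{\alpha\mu}\in\im P$. By \eqref{eq:killing}, $\langle z'_{\alpha\mu},e_{\mu'}\rangle$ is skew in $\mu,\mu'$, and $\langle z''_{\alpha\mu},e_{\alpha'}\rangle$ is skew in $\alpha,\alpha'$. Contract \eqref{eq:bianchi} with these two arrays, taking $(a,b,c)=(\alpha,\mu,\mu')$ and $(\mu,\alpha,\alpha')$ respectively, and subtract. The result is
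$$
\sum_{\alpha,\mu}S_{\alpha\mu}(z'_{\alpha\mu}-z''_{\alpha\mu})
=3\sum_{\alpha,\mu}A(v,z_{\alpha\mu},e_\alpha,e_\mu).
$$
Now $|z'_{\alpha\mu}-z''_{\alpha\mu}|=|z_{\alpha\mu}|$. By \eqref{eq:berger}, the Cauchy--Schwarz inequality and \eqref{eq:energy},
$$
\sum_{\alpha,\mu}A(v,z_{\alpha\mu},e_\alpha,e_\mu)\leq\sum_{\alpha,\mu}|z_{\alpha\mu}|\leq rs.
$$
Hence \eqref{eq:density} is at least $2(\theta-1)rs>0$, contrary to \eqref{eq:pestov}.
\end{proof}

\section{Spinors and the exceptional structures}\label{sec:spinors}

We now exclude cases (ii) and (iii), so $n=7$ or $8$. The spinor module is $\Sigma=\C^8$ for $n=7$ and $\Sigma=\Sigma^+\oplus\Sigma^-=\C^{16}$ for $n=8$. In both dimensions Clifford multiplication is given by real skew-symmetric matrices $\gamma_i$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$, and $\rho(E_{ij})=\frac12\gamma_i\gamma_j$; see \cite{LM89}. Put $\gamma(y)=\sum y_i\gamma_i$.

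We do not assume that $M$ is spin. The bundle $\End\Sigma$ is defined globally. A \emph{section up to sign} is a family of smooth local spinorial sections which agree up to sign on overlaps. Expressions quadratic in such a section are single-valued, so integration by parts applies to them.

Let $q(y)=\sum y_i^2$, and let $\mathcal C=\{z\in\C^n:q(z)=0\}$ be the null cone. It is irreducible, and its nonzero elements are the multiples of the vectors $e_1-\ii e_2$ with $e_1,e_2$ orthonormal. For a homogeneous polynomial, the following are equivalent: it vanishes on $\mathcal C$; it is divisible by $q$; its harmonic part is zero; it agrees on the unit sphere with a polynomial of lower degree.

Let $\Mo_\ell$ be the space of $\Sigma$-valued homogeneous polynomials $m$ of degree $\ell$ which are \emph{monogenic}, that is, $\sum\gamma_i\partial_im=0$. It carries the $L^2$ norm of the normalized measure on the sphere. We use the classical Fischer decomposition \cite{DSS92}: the homogeneous spinor polynomials of degree $k$ form the direct sum
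\begin{equation}\label{eq:fischer}
\Mo_k\oplus\gamma(y)\Mo_{k-1}\oplus\gamma(y)^2\Mo_{k-2}\oplus\cdots,
\end{equation}
and the harmonic ones form the first two summands. On fields of polynomials over $M$, the operator $X$ acts as $\sum y_i\nabla_i$. For a section $m$ of $\Mo_\ell$, let $X_+m$ be the component of $Xm$ in $\Mo_{\ell+1}$. On $\mathcal C$, the polynomial $\gamma(y)Xm$ agrees with the harmonic polynomial $\gamma(y)X_+m$. Thus
\begin{equation}\label{eq:Xplus}
X_+m=0\quad\Longleftrightarrow\quad\gamma(z)(Xm)(z)=0\ \text{ for all }z\in\mathcal C.
\end{equation}

\subsection{The leading spinor coefficient}

\begin{lemma}\label{lem:Pi}
In cases \textup{(ii)} and \textup{(iii)} there is an invariant section $\Pi$ of $\pi^*\End\Sigma$, consisting of Hermitian projectors of rank $1$, such that $\overline{\Pi(v)}=\Pi(\varepsilon v)$, where $\varepsilon=(-1)^n$.
\end{lemma}

\begin{proof}
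For $n=7$, the maximal isotropic subspace $\{w+\ii Jw:w\in v^\perp\}$ annihilates exactly one line of spinors \cite[Chapter~IV, \S9]{LM89}. Complex conjugation replaces $J(v)$ by $-J(v)$, which equals $J(-v)$ by Lemma~\ref{lem:parity}. For $n=8$, the stabilizer $G_2\subset\SO(v^\perp)$ lifts to $\Spin(8)$ and fixes exactly one line of $\Sigma^+$, which is real \cite[Chapter~IV, \S10]{LM89}. Let $\Pi(v)$ be the projector onto the line so obtained. Both constructions are equivariant, so $\Pi$ is smooth and invariant.
\end{proof}

The next lemma and its proof follow \cite[Lemma~5.1]{ZZ26}. The degree of a polynomial function on the sphere is that of its highest spherical harmonic.

\begin{lemma}\label{lem:factor}
For each $x\in M$ there is a polynomial $s_x:S_xM\to\Sigma$ with $\Pi(v)=s_x(v)s_x(\varepsilon v)^\T$. The degree of $\Pi$ on $S_xM$ is $2\deg s_x$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:finite}, the entries of $\Pi$ lie in the ring $\mathcal A=\C[y]/(q-1)$ of polynomial functions on the sphere. The highest harmonic of a product agrees on $\mathcal C$ with the product of the highest harmonics. As $\mathcal C$ is irreducible, degrees add, and the units of $\mathcal A$ are constant.

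Put $p=y_1+\ii y_2$. The ring
$\mathcal A/(p)=\C[y_1-\ii y_2,y_3,\ldots,y_n]/(y_3^2+\cdots+y_n^2-1)$
is a domain, and $\mathcal A[p^{-1}]=\C[p^{\pm1},y_3,\ldots,y_n]$ is factorial. A Noetherian domain which becomes factorial after inverting a prime element is factorial \cite{Nagata57}. So $\mathcal A$ is factorial.

Divide a nonzero column of $\Pi$ by the greatest common divisor of its entries, and call the result $s$. As $\Pi$ has rank 1, we have $\Pi=st^\T$ with $t$ polynomial. Since $|s|^2|t|^2=|\Pi|^2=1$, the polynomial $|s|^2$ is a unit. After scaling, $|s|=1$ and $\Pi=ss^*$. Two such factors differ by a constant of modulus 1. The polynomial $\overline{s(\varepsilon v)}$ is also a factor, so after a change of phase it equals $s(v)$. This gives the formula for $\Pi$, and additivity gives its degree.
\end{proof}

We need only the leading term of $s_x$, and only where its degree is maximal.

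\begin{proposition}\label{prop:m}
In cases \textup{(ii)} and \textup{(iii)} there are $\ell\geq0$, a smooth tensor field $\Phi$ on $M$, and a section up to sign $m\not\equiv0$ of $\Mo_\ell$ over $U=\{\Phi\neq0\}$, such that
\begin{equation}\label{eq:m}
X_+m=0,\qquad|m|^2\leq C|\Phi|
\end{equation}
for a constant $C$. Moreover, $\ell\leq1$ if $n=7$, and $\ell\leq2$ if $n=8$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.}
Let $k=\max_x\deg s_x$, which is finite by Proposition~\ref{prop:finite}. Let $\Phi$ be the harmonic component of $\Pi$ of degree $2k$. Then $U$ is the set where $\deg s_x=k$. For $x\in U$, let $F_x$ be the highest harmonic of $s_x$ multiplied by a square root of $\varepsilon^k$. We have
\begin{equation}\label{eq:square}
\Phi=FF^\T\quad\text{on }\mathcal C.
\end{equation}
This determines $F_x$ up to sign. Taking suprema over unit vectors of $\mathcal C$ gives $|F|^2\leq C|\Phi|$.

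To see that $F$ is smooth, work in a local frame near $x_0\in U$. Choose $z_0\in\mathcal C\setminus\{0\}$ and $j$ with $\Phi_{jj}(x_0,z_0)\neq0$. There is a smooth nonvanishing square root $h(x,z)$ of $\Phi_{jj}(x,z)$ for $x$ near $x_0$ and $z$ in a connected neighbourhood $\Omega\subset\mathcal C$ of $z_0$. Choose the sign of $F_x$ so that $F_j=h$ on $\Omega$. Then $F_i=\Phi_{ij}/h$ on $\Omega$. The coefficients of a harmonic polynomial of degree $k$ are linear functions of its values at finitely many points of $\Omega$. Hence $F$ is smooth in $x$.

The highest-degree part of $X\Pi=0$ says that $X\Phi=0$ on $\mathcal C$. By \eqref{eq:square}, $(XF)F^\T+F(XF)^\T=0$ on $\mathcal C$. So $XF$ vanishes at the points of $\mathcal C$ where $F\neq0$, and hence on all of $\mathcal C$. Write $F=m_k+\gamma(y)m_{k-1}$ as in \eqref{eq:fischer}. Take $m=m_k$ if $m_k\not\equiv0$, and $m=m_{k-1}$ otherwise. On $\mathcal C$, the polynomial $\gamma(y)Xm$ equals $\gamma(y)XF$ in the first case and $XF$ in the second. By \eqref{eq:Xplus}, we obtain \eqref{eq:m}.

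\medskip
\noindent\emph{Step 2: the degree.}
Let $u$ be the equivariant function defined by $m(v)$. Along an orbit of $V_{12}$,
\begin{equation}\label{eq:orbit}
u(t)=\exp(-\tfrac t2\gamma_1\gamma_2)\,m(e_1\cos t+e_2\sin t),
\end{equation}
where $m$ is expressed in the initial frame. Its frequencies are at most $\ell+\frac12$, and
$$
u^{(\ell+1/2)}=-2^{-\ell-1}\gamma_1\gamma(z)m(z),\qquad z=e_1-\ii e_2.
$$
The same formula for the polynomial $Xm$, together with \eqref{eq:Xplus}, shows that $Xu$ also has frequencies at most $\ell+\frac12$.

Since $\gamma(y)m$ is harmonic and $m\not\equiv0$, the function $|u^{(\ell+1/2)}|$ is not identically zero. By \eqref{eq:m} it tends to zero over $\partial U$, so it has a positive maximum over $U$. We apply Lemma~\ref{lem:max} there. The normal form of $\omega$ has $\lfloor n/2\rfloor-1$ rotation blocks with coefficients of modulus at most 2, and each acts on spinors with norm at most 1. Hence $\ell+\frac12<\lfloor n/2\rfloor-1$.
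\end{proof}

\subsection{A differential estimate}

Let $m$ be any section up to sign of $\Mo_\ell$, and let $u$ be the corresponding equivariant function. From now on $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the real $L^2$ product and norm on $FM$, whose fibres over $M$ are given mass 1.

The skew-symmetric matrices $\sigma_a=\gamma_1\gamma_a$ satisfy $\sigma_a\sigma_b=\gamma_a\gamma_b$. As in \eqref{eq:orbit},
\begin{equation}\label{eq:Vu}
V_{ab}u=-\tfrac12\sigma_a\sigma_bu,\qquad
V_au=\partial_am-\tfrac12\sigma_au.
\end{equation}
The Dirac operator $\D=\sum_a\sigma_aV_a$ of the tangent spheres is symmetric. Since $[V_a,V_b]=V_{ab}$, on equivariant functions it satisfies
\begin{equation}\label{eq:D2}
\D^2=\Delta_V+\tfrac14d(d-1),\qquad\Delta_V=-\sum_aV_a^2.
\end{equation}
Monogenicity and Euler's identity give $\sum_a\sigma_a\partial_am=\partial_1m=\ell m$ at $v=e_1$. Therefore
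$$
\D u=\lambda u,\qquad\lambda=\ell+d/2.
$$
Also $\gamma_1$ anticommutes with $\D$. By \eqref{eq:fischer}, the function $w=Xu$ is thus a sum of eigenfunctions of $\D$. The summand $X_+m$ has eigenvalue $\lambda+1$, and the other eigenvalues lie in $[-\lambda,\lambda]$.

Define functions on $M$ by integrating over the fibres of $FM$:
\begin{align*}
Q(t)&=\int\sum_{a,b}A_{1a1b}\langle V_au-t\sigma_au,V_bu-t\sigma_bu\rangle
=Q_0+2tQ_1+t^2Q_2,\\
L&=\frac14\int\sum_{b<c}A_{bcbc}|u|^2.
\end{align*}
In particular,
$$
Q_1=\int\sum_{a,b}A_{1a1b}\langle\sigma_aV_bu,u\rangle,\qquad
Q_2=\int\Ric_A(v,v)|u|^2.
$$

\begin{lemma}\label{lem:differential}
If $\beta\geq2\lambda/7$, there is a constant $C$ such that, for all compactly supported $m$,
$$
\int_M(Q_0+\beta Q_1-L)\leq C\|X_+m\|^2.
$$
\end{lemma}

\begin{proof}
If $B$ is a symmetric differential operator with $Bu=\nu u$, then expanding the commutators and using $X^*=-X$ gives
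\begin{equation}\label{eq:double}
([X,[X,B]]u,u)=2((B-\nu)w,w).
\end{equation}
By \eqref{eq:Ra} and \eqref{eq:Vu},
$$
R_au=\sum_bA_{1a1b}V_bu-\frac12\sum_{b<c}A_{1abc}\sigma_b\sigma_cu.
$$

First take $B=\D$, so that $[X,[X,B]]=\sum_a\sigma_aR_a$. In $\sum A_{1abc}\sigma_a\sigma_b\sigma_c$, the terms with distinct indices cancel by the Bianchi identity, and the others are skew-symmetric. Hence \eqref{eq:double} becomes
\begin{equation}\label{eq:I}
\int_MQ_1=2((\D-\lambda)w,w).
\end{equation}

Next take $B=\Delta_V$, so that $[X,[X,B]]=-\sum_a(R_aV_a+V_aR_a+2X_a^2)$. Put
$$
H=\sum_a\|X_au\|^2,\qquad
T=\frac12\sum_a\sum_{b<c}(A_{1abc}\sigma_b\sigma_cu,V_au).
$$
Then \eqref{eq:double} and \eqref{eq:D2} give the Pestov identity
\begin{equation}\label{eq:II}
\int_MQ_0-T+H=((\D^2-\lambda^2)w,w).
\end{equation}

Finally, consider the symmetric operator $\D'=[\D,X]=\sum_a\sigma_aX_a$. Its square is $-\sum_aX_a^2+\sum_{b<c}\sigma_b\sigma_c[X_b,X_c]$, and
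$$
[X_b,X_c]u=-\sum_aA_{1abc}V_au+\frac12\sum_{b'<c'}A_{bcb'c'}\sigma_{b'}\sigma_{c'}u.
$$
As in the Lichnerowicz formula, the symmetries of $A$ give
$$
\sum_{b<c}\sum_{b'<c'}A_{bcb'c'}\sigma_b\sigma_c\sigma_{b'}\sigma_{c'}=-\sum_{b<c}A_{bcbc}.
$$
Consequently,
\begin{equation}\label{eq:III}
\|\D'u\|^2=H+2T-2\int_ML.
\end{equation}

Eliminating $T$ between \eqref{eq:II} and \eqref{eq:III} yields
$$
\int_M(Q_0-L)=((\D^2-\lambda^2)w,w)+\tfrac12\|\D'u\|^2-\tfrac32H.
$$
We have $\D'u=(\D-\lambda)w$, and $\|\D'u\|^2\leq7H$ because $d\leq7$. Together with \eqref{eq:I}, this gives
$\int_M(Q_0+\beta Q_1-L)\leq(p(\D)w,w)$, where
$$
p(t)=(t-\lambda)\bigl(t+\lambda+\tfrac27(t-\lambda)+2\beta\bigr).
$$
For $\beta\geq2\lambda/7$ we have $p\leq0$ on $[-\lambda,\lambda]$. The lemma follows with $C=p(\lambda+1)$.
\end{proof}

\subsection{Curvature estimates in the lowest degrees}

The case $\ell=1$ of the next lemma is a variant of \cite[Theorem~5.10]{ZZ26}.

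\begin{lemma}\label{lem:curvature}
Suppose that $\ell\leq1$ and $\beta=4$, or that $n=8$, $\ell=2$ and $\beta=5/2$. Then there is a constant $c>0$ such that $Q_0+\beta Q_1-L\geq c|m|^2$ at every point of $M$.
\end{lemma}

\begin{proof}
All integrals are over one fibre, and we normalize $\int|m|^2=1$. By \eqref{eq:pinching}, \eqref{eq:D2} and $\D u=\lambda u$,
\begin{equation}\label{eq:Qbounds}
\begin{gathered}
\theta E(t)\leq Q(t)\leq4E(t),\\
E(t):=\int\sum_a|V_au-t\sigma_au|^2=\ell(\ell+d+2t)+d(t+\tfrac12)^2.
\end{gathered}
\end{equation}

We first express $L$ through $Q_2$. By definition, $8L=\scal_A-2Q_2$. For a homogeneous polynomial $f$ of degree $k$, the divergence theorem gives $(n+k-1)\int y_if=\int\partial_if$ on the sphere. Apply this twice to $Q_2=\int\sum(\Ric_A)_{ij}y_iy_j|m|^2$. Since $m$ is harmonic, it is orthogonal to $\partial_i\partial_jm$, and we obtain
$$
(n+2\ell)Q_2=\scal_A+2Z,\qquad
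Z=\frac1{n+2\ell-2}\int\sum_{i,j}(\Ric_A)_{ij}\langle\partial_im,\partial_jm\rangle.
$$
As $\Ric_A\geq d$ and $\int\sum_i|\partial_im|^2=\ell(n+2\ell-2)$, it follows that
\begin{equation}\label{eq:L}
8L=(n+2\ell-2)Q_2-2Z,\qquad Z\geq\ell d.
\end{equation}

\medskip
\noindent\emph{Degree 0.}
By \eqref{eq:Vu}, $Q(t)=(t+\frac12)^2Q_2$, and by \eqref{eq:L}, $L\leq\frac34Q_2$. Thus
$$
Q_0+4Q_1-L\geq\tfrac32Q_2\geq\tfrac32d.
$$

\medskip
\noindent\emph{Degree 1.}
By \eqref{eq:Vu}, in a fixed orthonormal basis,
$$
Q(-\tfrac12)=\int\sum_{i,j}A(v,e_i,v,e_j)\langle\partial_im,\partial_jm\rangle.
$$
The derivatives $\partial_im$ are constant, and $A(v,\cdot,v,\cdot)$ has mean $\Ric_A/n$. So $Q(-\frac12)=Z$, and \eqref{eq:L} gives $L\leq Q_2-\frac14Q(-\frac12)$. Hence
$$
Q_0+4Q_1-L\geq\tfrac54Q_0+\tfrac{15}4Q_1-\tfrac{15}{16}Q_2
=\tfrac58\bigl(3Q(\tfrac12)-Q(-\tfrac32)\bigr).
$$
Here $E(\frac12)=2n$ and $E(-\frac32)=2(n-2)$. By \eqref{eq:Qbounds}, the last expression is at least $\frac58(6n\theta-8(n-2))$. This is positive because $\theta>1$ and $n\leq8$.

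\medskip
\noindent\emph{Degree 2, with $n=8$.}
Now \eqref{eq:L} gives $L\leq\frac54Q_2-\frac72$. Since $E(\frac12)=27$ and $E(-\frac52)=36$,
\[
Q_0+\tfrac52Q_1-L\geq\tfrac14\bigl(5Q(\tfrac12)-Q(-\tfrac52)\bigr)+\tfrac72
\geq\tfrac14(135-144)+\tfrac72=\tfrac54.\qedhere
\]
\end{proof}

\subsection{Exclusion of the exceptional structures}

\begin{theorem}\label{thm:exceptional}
Under \eqref{eq:pinching}, cases \textup{(ii)} and \textup{(iii)} of Proposition~\ref{prop:reduction} do not occur.
\end{theorem}

\begin{proof}
Otherwise, take $\ell$, $\Phi$, $U$ and $m$ from Proposition~\ref{prop:m}. The degree $\ell$ is covered by Lemma~\ref{lem:curvature}. As $\lambda\leq11/2$, the value of $\beta$ in that lemma is allowed in Lemma~\ref{lem:differential}. Apply both lemmas to $\chi m$, where $\chi\in C_c^\infty(U)$. Since $X_+m=0$, we have $|X_+(\chi m)|\leq|\nabla\chi||m|$. With $\psi=|\Phi|$, the bound in \eqref{eq:m} gives
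\begin{equation}\label{eq:cutoff}
\int_U\chi^2|m|^2\leq C\int_U\psi|\nabla\chi|^2.
\end{equation}
By approximation, this holds for all Lipschitz $\chi$ with compact support in $U$.

Let $\Delta=\tr\nabla^2$ on $M$. Since $|\nabla\psi|\leq|\nabla\Phi|$, we have $\psi\Delta\psi\geq\langle\Delta\Phi,\Phi\rangle$ on $U$. Thus $\Delta\psi\geq-\max_M|\Delta\Phi|$ on $U$. For large $\tau$, put $\chi_\tau=\max\{0,1+\tau^{-1}\log\psi\}$. These functions are Lipschitz, uniformly bounded and compactly supported in $U$, and they tend to 1 pointwise on $U$ as $\tau\to\infty$. Moreover,
$$
\int_U\psi|\nabla\chi_\tau|^2
=\frac1\tau\int_U\langle\nabla\chi_\tau,\nabla\psi\rangle
=-\frac1\tau\int_U\chi_\tau\Delta\psi\leq\frac{C'}\tau.
$$
Letting $\tau\to\infty$ in \eqref{eq:cutoff} gives $m\equiv0$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The remaining case is ruled out by topology alone.

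\begin{lemma}[Mart\'inez-Sandoval \cite{MS26}]\label{lem:E7}
Case \textup{(iv)} of Proposition~\ref{prop:reduction} does not occur.
\end{lemma}

\begin{proof}
Let $G$ be compact and connected of type $E_7$, and let $T$ be a maximal torus. Fix two orthonormal vectors in the Lie algebra of $T$, with stabilizer $\SO(131)\subset\SO(133)$. The composition
$$
G\xrightarrow{\ \mathrm{Ad}\ }\SO(133)\longrightarrow\SO(133)/\SO(131)
$$
factors through $G/T$, which has dimension 126. The Stiefel manifold on the right is 130-connected, so the composition is null-homotopic. By homotopy lifting, $\mathrm{Ad}$ is homotopic to a map into $\SO(131)$. If the clutching map of $TS^{133}$ factored through $\mathrm{Ad}$, then $S^{133}$ would carry two pointwise independent vector fields. But a sphere of dimension congruent to 1 modulo 4 carries only one \cite{Adams62}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
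For $n=2$ we have $FM=SM$, and the geodesic flow is ergodic \cite{Anosov67}. Let $n\geq3$ and suppose that the frame flow is not ergodic. Scale the metric so that \eqref{eq:pinching} holds, and pass to the cover given by Proposition~\ref{prop:reduction}, which also satisfies \eqref{eq:pinching}. Case (i) is impossible by Lemma~\ref{lem:parity} and Theorem~\ref{thm:projector}, cases (ii) and (iii) by Theorem~\ref{thm:exceptional}, and case (iv) by Lemma~\ref{lem:E7}.
\end{proof}

\begin{remark}
The pinching hypothesis was used only to estimate expressions linear in $A$ at a single point of $M$. The proof therefore applies also under pointwise pinching, that is, when $\kappa$ is a positive continuous function on $M$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams62}
J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. (2) \textbf{75} (1962), 603--632.

\bibitem{Anosov67}
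D.~V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov. \textbf{90} (1967).

\bibitem{Berger60}
M.~Berger, \emph{Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees}, Bull. Soc. Math. France \textbf{88} (1960), 57--71.

\bibitem{Brin82}
M.~Brin, \emph{Ergodic theory of frame flows}, in: Ergodic theory and dynamical systems II, Progr. Math. \textbf{21}, Birkh\"auser, 1982, 163--183.

\bibitem{BG80}
M.~Brin and M.~Gromov, \emph{On the ergodicity of frame flows}, Invent. Math. \textbf{60} (1980), 1--7.

\bibitem{BK84}
M.~Brin and H.~Karcher, \emph{Frame flows on manifolds with pinched negative curvature}, Compositio Math. \textbf{52} (1984), 275--297.

\bibitem{BP03}
K.~Burns and M.~Pollicott, \emph{Stable ergodicity and frame flows}, Geom. Dedicata \textbf{98} (2003), 189--210.

\bibitem{CLMS22}
M.~Ceki\'c, T.~Lefeuvre, A.~Moroianu and U.~Semmelmann, \emph{Towards Brin's conjecture on frame flow ergodicity: new progress and perspectives}, Math. Res. Rep. \textbf{3} (2022), 21--34; arXiv:2204.08728.

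\bibitem{CLMS24}
M.~Ceki\'c, T.~Lefeuvre, A.~Moroianu and U.~Semmelmann, \emph{On the ergodicity of the frame flow on even-dimensional manifolds}, Invent. Math. \textbf{238} (2024), 1067--1110; arXiv:2111.14811.

\bibitem{CLMS25}
M.~Ceki\'c, T.~Lefeuvre, A.~Moroianu and U.~Semmelmann, \emph{The Pestov identity on the frame bundle and associated homogeneous fibrations}, arXiv:2511.14556.

\bibitem{DSS92}
R.~Delanghe, F.~Sommen and V.~Sou\v{c}ek, \emph{Clifford algebra and spinor-valued functions}, Kluwer, 1992.

\bibitem{GPSU16}
C.~Guillarmou, G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{The X-ray transform for connections in negative curvature}, Comm. Math. Phys. \textbf{343} (2016), 83--127.

\bibitem{GK80}
V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{KW70}
S.~Kobayashi and H.~Wu, \emph{On holomorphic sections of certain hermitian vector bundles}, Math. Ann. \textbf{189} (1970), 1--4.

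\bibitem{LM89}
H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{MS26}
L.~Mart\'inez-Sandoval, \emph{Adjoint reductions of tangent bundles of spheres}, arXiv:2608.15742.

\bibitem{Nagata57}
M.~Nagata, \emph{A remark on the unique factorization theorem}, J. Math. Soc. Japan \textbf{9} (1957), 143--145.

\bibitem{ZZ26}
H.~Zhang and S.~Zhang, \emph{Pinching and tensorial rigidity for ergodicity of frame flows}, arXiv:2608.09600.

\end{thebibliography}
\end{document}
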